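\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\g}{\mathfrak g}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\pvar}{p\textnormal{-var}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\PP}[1]{\mathbb P\left[#1\right]}
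\newcommand{\EE}[1]{\mathbb E\left[#1\right]}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}

\begin{document}

\title[The variation of L\'evy processes and random walks]{The variation of L\'evy processes and random walks in homogeneous groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G51; Secondary 60G17, 60L20}
\keywords{Homogeneous groups, L\'evy processes, random walks, rough paths, $p$-variation, $\Phi$-variation}

\begin{abstract}
For every $p>0$, we give a necessary and sufficient condition on the triplet of a L\'evy process in a homogeneous group for its paths to have finite $p$-variation. This settles the critical cases left open by Chevyrev. The criterion conjectured for those cases is correct except when $p$ is twice a weight of the group, where it fails and an iterated logarithm condition must be added. The result extends to $\Phi$-variation for all doubling gauges $\Phi$. We also characterise tightness and convergence of random walks in $p$-variation, with no loss in the exponent. The starting point is a formula, valid in any metric group, which expresses the $\Phi$-variation along fine partitions in terms of the jumps and the growth of the process at time zero.
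\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a homogeneous group with weights $d_1\le\ldots\le d_m$, such as the free nilpotent group in which geometric rough paths take values. Chevyrev~\cite[Theorem~5.1]{Chevyrev} decided whether a L\'evy process in $G$ has finite $p$-variation for all $p$ apart from certain critical values, and conjectured the answer at those values~\cite[Remark~5.2]{Chevyrev}. This paper completes the classification and extends it in two directions. The main results are the following.

\begin{itemize}
\item (Theorem~\ref{thm:pvar}) For every $p>0$ and every L\'evy process in $G$, we decide from the triplet $(A,B,\Pi)$ whether the $p$-variation is finite. The conjecture of~\cite{Chevyrev} is true for $p\notin\{2d_1,\ldots,2d_m\}$ and false for each $p=2d_i$. The missing condition is
\begin{equation}\label{eq:loglog}
\limsup_{\delta\to0}\ \log\log(1/\delta)\int_{|x^i|\le\delta}|x^i|^2\,\Pi(dx)<\infty .
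\end{equation}

\item (Theorems~\ref{thm:formula} and~\ref{thm:gauge}) We solve the same problem with $r^p$ replaced by an arbitrary gauge $\Phi(r)$ (Definition~\ref{def:gauge}). Moreover, for a L\'evy process $\X$ in any metric group, the $\Phi$-variation over $[0,T]$ along partitions of vanishing mesh is almost surely equal to
\[
\sum_{t\le T}\Phi(\norm{\Delta\X_t})+T\limsup_{t\to0}\frac{\Phi(\norm{\X_t})}{t}.
\]

\item (Theorems~\ref{thm:tight} and~\ref{thm:conv}) We give necessary and sufficient conditions for tightness of the $p$-variation of random walks in $G$, and for convergence of interpolated walks in $p$-variation. The conditions in~\cite[Theorems~4.1 and~5.5]{Chevyrev} are only sufficient and exclude the endpoint exponent.
\end{itemize}

Let us describe what was known. In $\R^d$, the $p$-variation index of a L\'evy process was identified by Blumenthal--Getoor~\cite{BG} and Monroe~\cite{Monroe}, and Bretagnolle~\cite{Bretagnolle} obtained the exact criterion for $p<2$. Index-type results for L\'evy-type processes appear in~\cite{MS}. Friz and Shekhar~\cite{FS} treated the step-$2$ free nilpotent group for $2<p<3$. Beyond these results and~\cite{Chevyrev}, we know of no work on the critical exponents, and the criterion for $p=2$ appears to be new even when $G=\R$. The iterated logarithm in~\eqref{eq:loglog} is the one found by Qian~\cite{Qian} and Lewko--Lewko~\cite{LL} in the $2$-variation of sums of iid real variables with a fixed law.

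Variation with respect to general gauges was determined by Taylor~\cite{Taylor} for Brownian motion and studied by Fristedt--Taylor~\cite{FT} for stable processes; for the Brownian rough path see~\cite[Chapter~13]{FV}. The growth of an $\R^d$-valued L\'evy process at time zero is the subject of a separate literature~\cite{BDM,Savov,Einmahl,Kuhn}, whose integral tests have the same shape as the criterion in Theorem~\ref{thm:gauge}. Theorem~\ref{thm:formula} shows that the two problems are equivalent.

Several of our tools are borrowed. From~\cite{Taylor} we take the division of a partition into good and bad intervals and the use of Vitali coverings, and from~\cite{Manstavicius} and~\cite[Section~4.1]{Chevyrev} the counting of oscillations by stopping times. Unlike the last two works, we count only those oscillations which are completed unusually fast, and this avoids any loss in the exponent. The probabilities of such oscillations are then estimated from both sides by applying the generator to a few test functions. No iterated integrals have to be estimated.

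\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:metric} contains the results which hold in any metric group. In Section~\ref{sec:osc} we bound oscillation probabilities in a homogeneous group in terms of the triplet. The two are combined in Section~\ref{sec:levy} to classify L\'evy processes, and Section~\ref{sec:walks} treats random walks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
By a \emph{metric group} we mean a separable topological group $G$ whose topology is given by a left-invariant metric $d$. We write $\norm x=d(1_G,x)$. For a c\`adl\`ag path $\x$ and an interval $I=[s,t]$, set $\x_I=\x_{s,t}=\x_s^{-1}\x_t$ and $\Delta\x_t=\x_{t-}^{-1}\x_t$. A \emph{L\'evy process} is a c\`adl\`ag process $\X$ with $\X_0=1_G$ whose increments $\X_{s,t}$ are stationary and independent. Its oscillation is denoted by
\[
O(s,t)=\sup_{s\le u\le u'\le t}\norm{\X_{u,u'}},\qquad O_t=O(0,t).
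\]

\begin{definition}\label{def:gauge}
A \emph{gauge} is an increasing homeomorphism $\Phi$ of $[0,\infty)$ for which there is $q\ge1$ such that $\Phi(ar)\le a^q\Phi(r)$ for all $a\ge1$ and $r\ge0$.
\end{definition}

Every power $r^p$, $p>0$, is a gauge, as is Taylor's function $r^2/\log\log(e^e+1/r)$. If an increasing homeomorphism $\Phi$ satisfies only the doubling condition $\Phi(2r)\le C\Phi(r)$, then it is comparable to the gauge $r^{-1}\int_0^r\Phi$. Throughout, we write $\Psi=\Phi^{-1}$ and $r_k=\Psi(2^{-k})$ for $k\ge0$. Note that
\begin{equation}\label{eq:Psi}
a\Psi(t)\le\Psi(a^qt)\quad\text{for } a\ge1,\qquad \Psi(at)\le a^{1/q}\Psi(t)\quad\text{for } a\le1.
\end{equation}
For a continuous non-decreasing function $F\ge0$ with $F(0)=0$, define
\[
V_F(\x;[s,t])=\sup_{\DD}\sum_{I\in\DD}F(\norm{\x_I}),\qquad
V^*_F(\x;[s,t])=\lim_{\delta\to0}\sup_{|\DD|<\delta}\sum_{I\in\DD}F(\norm{\x_I}),
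\]
where $\DD$ runs over the partitions of $[s,t]$ and $|\DD|$ is the mesh. If no interval is indicated, it is $[0,1]$. For $F(r)=r^p$ we write $V_F(\x)=\norm{\x}_{\pvar}^p$.

\subsection{L\'evy processes in homogeneous groups}\label{subsec:hom}
Except in Section~\ref{sec:metric}, $G$ is a homogeneous group~\cite{FollandStein}. We identify $G$ with its Lie algebra $\g$ by the exponential map and write $x=\sum_{i=1}^m x^iu_i$, where the basis $u_1,\ldots,u_m$ is such that the dilations are $\delta_\lambda u_i=\lambda^{d_i}u_i$ with $1\le d_1\le\ldots\le d_m$. Each $u_i$ is also regarded as a left-invariant vector field. The metric comes from a symmetric sub-additive homogeneous norm $\norm\cdot$ (see~\cite{HS}), and $|x|$ is the Euclidean norm of the coordinates. We use two standard facts. First, $\norm x\asymp\max_i|x^i|^{1/d_i}$, so that $|x|\le C\norm x$ on bounded sets. Second, by the Campbell--Baker--Hausdorff formula,
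\begin{equation}\label{eq:CBH}
|(xy)^i-x^i-y^i|\le C|x||y|\qquad\text{for }\norm x,\norm y\le1.
\end{equation}

Fix $\xi_i\in C_c^\infty(G)$ equal to $x^i$ near $1_G$, and let $\xi=\sum\xi_iu_i$. By Hunt's theorem~\cite{Hunt,Liao}, L\'evy processes in $G$ correspond to triplets $(A,B,\Pi)$, consisting of a covariance matrix $A$, an element $B\in\g$, and a measure $\Pi$ on $G\setminus\{1_G\}$ which integrates $1\wedge|x|^2$. For any $r>0$, the generator applied to $f\in C_c^\infty(G)$ at $x$ is
\begin{multline*}
\sum_iB^i(r)u_if(x)+\frac12\sum_{i,j}A^{i,j}u_iu_jf(x)\\
+\int_G\Big[f(xy)-f(x)-\ind{\norm y\le r}\sum_iy^iu_if(x)\Big]\Pi(dy),
\end{multline*}
where $B(r)=B+\int(y\ind{\norm y\le r}-\xi(y))\Pi(dy)$. Whenever $\int|\xi_i|\,d\Pi<\infty$, set
\[
\widetilde B^i=B^i-\int_G\xi_i\,d\Pi=B^i(r)-\int_{\norm y\le r}y^i\,\Pi(dy).
\]
Define also the truncated variances $U^i(r)=A^{i,i}+\int_{\norm y\le r}|y^i|^2\Pi(dy)$, and
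\begin{gather*}
b(r)=\sum_ir^{-d_i}|B^i(r)|,\qquad v(r)=\sum_ir^{-2d_i}U^i(r),\\
w(r)=\int_G1\wedge(\norm y/r)^{2q}\,\Pi(dy),
\end{gather*}
where $q$ is the exponent of the gauge under consideration. Since dilations are automorphisms, the values of $b(1),v(1),w(1)$ for the L\'evy process $(\delta_{1/r}\X_{ts})_{s\ge0}$ are $tb(r),tv(r),tw(r)$. We adopt the convention $e^{-1/0}=0$.

\section{$\Phi$-variation in metric groups}\label{sec:metric}

In this section $\X$ is a L\'evy process in a metric group and $\Phi$ is a gauge. By Blumenthal's zero-one law,
\[
\Lambda:=\limsup_{t\to0}t^{-1}\Phi(\norm{\X_t})\in[0,\infty]
\]
is a.s.\ constant.

\begin{theorem}\label{thm:formula}
Let $T>0$. Almost surely,
\begin{equation}\label{eq:formula}
V_\Phi^*(\X;[0,T])=\Lambda T+\sum_{t\le T}\Phi(\norm{\Delta\X_t}).
\end{equation}
Furthermore, $V_\Phi(\X;[0,T])$ is a.s.\ finite if $\Lambda<\infty$, and a.s.\ infinite if $\Lambda=\infty$.
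\end{theorem}

For Brownian motion,~\eqref{eq:formula} and the law of the iterated logarithm give Taylor's exact variation~\cite{Taylor}.

\subsection{Fast oscillations}
For $h,r>0$, let $\nu(h,r)$ be the largest number of non-overlapping intervals $I\subseteq[0,T]$ with $|I|\le h$ and $\norm{\X_I}>r$.

\begin{lemma}\label{lem:count}
Let $\eps>0$ and suppose that $\pi:=\PP{O_{(1+\eps)h}>r}<1$. Then
\[
\EE{\nu(h,r)}\le\Big\lceil\frac T{\eps h}\Big\rceil\frac{\pi}{1-\pi}.
\]
\end{lemma}

\begin{proof}
Put $H=(1+\eps)h$. Each interval counted by $\nu(h,r)$ lies in one of the windows $[j\eps h,j\eps h+H]$, $0\le j<\lceil T/(\eps h)\rceil$. By stationarity, it is enough to show that the probability that $[0,H]$ contains $n$ non-overlapping intervals with $\norm{\X_I}>r$ is at most $\pi^n$. By right-continuity and monotone convergence, we may restrict the endpoints to a finite set $F\subset[0,H]$.

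Let $\sigma_0=0$, and let $\sigma_{j+1}$ be the first $t\in F$ such that $\norm{\X_{s,t}}>r$ for some $s\in F\cap[\sigma_j,t)$, or $\infty$ if there is none. If $n$ intervals as above exist, then $\sigma_n<\infty$. By independence of increments, the conditional probability of $\{\sigma_{j+1}<\infty\}$ given $\sigma_j=u$ is at most $\PP{O(u,H)>r}\le\pi$.
\end{proof}

The next lemma is a Borel--Cantelli argument of a kind familiar from the theory of upper functions (cf.~\cite{BDM,Kuhn}).

\begin{lemma}\label{lem:BC}
If $\lambda>\Lambda$, $c>0$ and $a\in(0,1)$, then $\sum_{k\ge0}\PP{O_{ca^k}>\Psi(\lambda ca^k)}<\infty$.
\end{lemma}

\begin{proof}
Write $M(s,t)=\sup_{u\in[s,t]}\norm{\X_{s,u}}$ and fix $\Lambda<\lambda_1<\lambda_2<\lambda$. Choose an integer $l$ so large that $\beta=a^l$ satisfies $(1+\beta^{1/q})^q\lambda_1\le(1-\beta)\lambda_2$. Given $s_0>0$, let $s_k=s_0\beta^k$ and $t_k=s_k/(1-\beta)$, so that $t_k-t_{k+1}=s_k$. By~\eqref{eq:Psi}, a.s.\ for all large $k$,
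\[
M(t_{k+1},t_k)\le\Psi(\lambda_1t_k)+\Psi(\beta\lambda_1t_k)\le(1+\beta^{1/q})\Psi(\lambda_1t_k)\le\Psi(\lambda_2s_k).
\]
The variables $M(t_{k+1},t_k)$ are independent. Setting $\gamma(t)=\PP{M(0,t)>\Psi(\lambda_2t)}$, the second Borel--Cantelli lemma therefore gives $\sum_k\gamma(s_k)<\infty$. A sequence $(ca^k)$ is the union of $l$ sequences of this form, so $\sum_k\gamma(ca^k)<\infty$ for every $c>0$.

Now take an integer $n$ with $(1+n^{-1/q})^q\lambda_2\le\lambda$. For $0\le u\le u'\le t$ there is $s\in\{0,t/n,\ldots,(n-1)t/n\}$ with $u\in[s,s+t/n]$, and then $\norm{\X_{u,u'}}\le M(s,s+t/n)+M(s,s+t)$. Since $\Psi(\lambda_2t/n)+\Psi(\lambda_2t)\le\Psi(\lambda t)$, we obtain
\[
\PP{O_t>\Psi(\lambda t)}\le n\gamma(t/n)+n\gamma(t),
\]
which is summable along $t=ca^k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}

\begin{proof}[Upper bound]
Suppose $\Lambda<\lambda<\infty$ and choose $a\in(0,1)$ with $a^2\lambda>\Lambda$. Let $\nu_k=\nu(a^k/\lambda,\Psi(a^{k+1}))$ and $\pi_k=\PP{O_{a^{k-1}/\lambda}>\Psi(a^{k+1})}$. Lemma~\ref{lem:BC}, applied with $a^2\lambda$ in place of $\lambda$, shows that $\sum_k\pi_k<\infty$. Lemma~\ref{lem:count} with $1+\eps=1/a$ gives $\EE{a^k\nu_k}\le C\pi_k$ for large $k$, with $C$ independent of $k$. Hence $R_l:=\sum_{k\ge l}a^k\nu_k\to0$ a.s.

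An interval with $\Phi(\norm{\X_I})>\lambda|I|$ and $\Phi(\norm{\X_I})\in(a^{k+1},a^k]$ is of the type counted by $\nu_k$. Thus, with $r=\Psi(a^l)$, every partition $\DD$ of $[0,T]$ satisfies
\begin{equation}\label{eq:split}
\sum_{I\in\DD}\Phi(\norm{\X_I})\le\lambda T+R_l+\sum_{I\in\DD,\ \norm{\X_I}>r}\Phi(\norm{\X_I}).
\end{equation}
Let $0<\eps<r/4$. As $\X$ is c\`adl\`ag, there are $0=s_0<\ldots<s_n=T$ such that its oscillation on each $[s_j,s_{j+1})$ is at most $\eps$. For each $I=[s,t]$ in the last sum, $(s,t]$ contains some $s_j$. That sum is therefore at most $n\Phi(O_T)$, which proves $V_\Phi(\X;[0,T])<\infty$ a.s.

If $|\DD|<\min_j(s_{j+1}-s_j)$, then the point $s_j\in(s,t]$ is unique and $\norm{\X_I}\le\norm{\Delta\X_{s_j}}+2\eps$. It follows that $\norm{\Delta\X_{s_j}}>r/2$, and so $\norm{\X_I}\le(1+4\eps/r)\norm{\Delta\X_{s_j}}$. The last sum in~\eqref{eq:split} is then at most $(1+4\eps/r)^q\sum_{t\le T}\Phi(\norm{\Delta\X_t})$. Letting in turn $\eps\to0$, $l\to\infty$ and $\lambda\downarrow\Lambda$ gives ``$\le$'' in~\eqref{eq:formula}.
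\end{proof}

\begin{proof}[Lower bound]
Let $0<\lambda<\Lambda$, or $\lambda=0$ if $\Lambda=0$. By Fubini's theorem, a.s., Lebesgue-almost every $s$ is the left endpoint of arbitrarily short intervals with $\Phi(\norm{\X_I})\ge\lambda|I|$. Fix $\delta>0$ and jump times $s_1,\ldots,s_n\in(0,T]$, and let $\eps<\delta$ be so small that the intervals $[s_j-\eps,s_j]$ are disjoint and lie in $[0,T]$. By the Vitali covering theorem, their complement in $(0,T)$ contains finitely many disjoint intervals with $|I|<\delta$ and $\Phi(\norm{\X_I})\ge\lambda|I|$, of total length at least $T-(n+1)\eps$. Complete all these intervals to a partition of mesh less than $\delta$. Letting $\eps\to0$ and then $\delta\to0$, we find
\[
V_\Phi^*(\X;[0,T])\ge\lambda T+\sum_{j=1}^n\Phi(\norm{\Delta\X_{s_j}}).
\]
This gives ``$\ge$'' in~\eqref{eq:formula}. Since $V_\Phi\ge V_\Phi^*$, it also settles the case $\Lambda=\infty$.
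\end{proof}

\subsection{A uniform version}
To treat families of processes we need bounds with absolute constants. Define
\[
S(\lambda)=\sum_{k\ge0}\PP{O_{2^{-k}/\lambda}>r_k},\qquad\lambda^*=\inf\{\lambda>0\mid S(\lambda)\le1/2\}\in[0,\infty],
\]
and note that $S$ is non-increasing.

\begin{proposition}\label{prop:uniform}
We have $\EE{V_{\Phi\wedge1}(\X)}\le10(1\vee\lambda^*)$. If $4\le\lambda<\lambda^*$, then $\PP{V_{\Phi\wedge1}(\X)\ge\lambda/120}\ge1/6$.
\end{proposition}

\begin{proof}
Write $h_k=2^{-k}/\lambda$ and $\pi_k=\PP{O_{h_k}>r_k}$. Suppose first that $\lambda>1\vee\lambda^*$. An interval for which $1\wedge\Phi(\norm{\X_I})$ exceeds $4\lambda|I|$ and lies in $(2^{-k},2^{1-k}]$ has $|I|\le h_k/2$ and $\norm{\X_I}>r_k$. By Lemma~\ref{lem:count} with $T=\eps=1$,
\[
\EE{V_{\Phi\wedge1}(\X)}\le4\lambda+\sum_{k\ge1}2^{1-k}\EE{\nu(h_k/2,r_k)}\le4\lambda+\sum_{k\ge1}2^{1-k}\cdot3\lambda2^k\cdot2\pi_k\le10\lambda.
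\]

Suppose now that $4\le\lambda<\lambda^*$. Let $E$ be the set of $s\in[0,1/2]$ such that $O(s+h_k,s+2h_k)>r_k$ for some $k\ge0$. For fixed $s$ these events are independent, so $\PP{s\in E}\ge1-e^{-S(\lambda)}\ge1/3$. Thus $2|E|$ takes values in $[0,1]$ and has mean at least $1/3$, whence $\PP{|E|\ge1/12}\ge1/6$. Every $s\in E$ lies in an interval $I=[s,s+2h_k]\subseteq[0,1]$ with $V_{\Phi\wedge1}(\X;I)\ge2^{-k}=\lambda|I|/2$. The Vitali covering lemma selects disjoint such intervals of total length at least $|E|/5$. By super-additivity, $V_{\Phi\wedge1}(\X)\ge\lambda|E|/10$.
\end{proof}

\section{Oscillation estimates in homogeneous groups}\label{sec:osc}

We return to the setting of Section~\ref{subsec:hom}. The purpose of this section is to prove the following bounds. The first is a group version of the Fuk--Nagaev inequality~\cite{FN}, the second is a group version of an estimate of Pruitt~\cite{Pruitt}, and the third is a converse to the first.

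\begin{proposition}\label{prop:osc}
There are $C_0\ge1$ and $\eps\in(0,1]$, depending only on $G$ and $q$, with the following property. Let $\X$ be a L\'evy process in $G$, let $t,r>0$, and put $b=tb(r)$, $v=tv(r)$, $w=tw(r)$.
\begin{enumerate}[label=(\arabic*)]
\item\label{o1} If $b\le1$, then $\PP{O_t>C_0r}\le C_0(w+e^{-1/v})$.
\item\label{o2} $(b+v)\PP{O_t\le\eps r}\le C_0$.
\item\label{o3} If $b+v\le1$, then $e^{-C_0/v}\le C_0(\PP{O_t>\eps r}+w)$.
\end{enumerate}
\end{proposition}

By scaling, we assume $t=r=1$. Constants in this section depend only on $G$ and $q$. Let $\Z$ be the L\'evy process with generator
\[
\LL f(x)=\sum_iB^i(1)u_if(x)+\frac12\sum_{i,j}A^{i,j}u_iu_jf(x)+\int_{\norm y\le1}[f(xy)-f(x)-yf(x)]\,\Pi(dy),
\]
where $yf=\sum y^iu_if$. This is $\X$ with its jumps of norm greater than $1$ removed, and we realise the two processes so that they agree before the first such jump of $\X$ (see~\cite[Chapter~1]{Liao}). Since $\Z$ has bounded jumps, $f(\Z_s)-\int_0^s\LL f(\Z_u)du$ is a local martingale for every smooth $f$.

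Taylor's formula along $s\mapsto x\exp(sy)$ shows that, for smooth $g$,
\begin{equation}\label{eq:Taylor}
\Big|\LL g(x)-\sum_iB^i(1)u_ig(x)\Big|\le Cv\sup|u_iu_jg|,
\end{equation}
where the supremum is over $i,j$ and the points $x\exp(sy)$ with $s\in[0,1]$, $\norm y\le1$. Writing $\mathcal E(z)=e^z-1-z\ge0$, we also have, for $\theta>0$,
\begin{multline}\label{eq:exp}
(e^{-\theta g}\LL e^{\theta g})(x)=\theta\LL g(x)+\frac{\theta^2}2\sum_{i,j}A^{i,j}u_ig(x)\,u_jg(x)\\
+\int_{\norm y\le1}\mathcal E\big(\theta(g(xy)-g(x))\big)\Pi(dy).
\end{multline}

\subsection{The upper bound}
We smooth the norm by convolution, as in Hulanicki~\cite{Hulanicki}.

\begin{lemma}\label{lem:rho}
There is $\rho\in C^\infty(G)$ such that $\rho-\norm\cdot$, $u_i\rho$ and $u_iu_j\rho$ are bounded for all $i,j$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(G)$ with Haar integral $1$, and let $\rho(x)=\int\norm z\chi(x^{-1}z)dz=\int\norm{xz}\chi(z)dz$. Differentiating the first expression shows that each of $u_i\rho$ and $u_iu_j\rho$ has the form $\int\norm{xz}\tilde\chi(z)dz$, where $\tilde\chi\in C_c^\infty(G)$ is a derivative of $\chi$ along right-invariant vector fields and so has integral $0$. All the claims now follow from $|\norm{xz}-\norm x|\le\norm z$.
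\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:osc}\ref{o1}]
We have $|\rho(xy)-\rho(x)|\le C|y|$ and $\mathcal E(z)\le z^2+|z|^{2q}e^{|z|}$. By~\eqref{eq:Taylor} and~\eqref{eq:exp}, there is $C_1\ge1$ such that for all $\theta\ge1$
\[
e^{-\theta\rho}\LL e^{\theta\rho}\le C\big(\theta(b+v)+\theta^2v+e^{C_1\theta}w\big).
\]
Let $\theta_0=\min\{1/v,\,C_1^{-1}\log(1/w)\}$. If $\theta_0<1$, then $w+e^{-1/v}\ge e^{-C_1}$ and there is nothing to prove. Otherwise, for finite $\theta\in[1,\theta_0]$, the right side is at most $C_2\theta$, so $\exp(\theta\rho(\Z_s)-C_2\theta s)$ is a positive supermartingale. The maximal inequality gives
\[
\PP{\sup_{s\le1}\rho(\Z_s)\ge\rho(1_G)+C_1+C_2}\le e^{-C_1\theta}.
\]
As $\theta\uparrow\theta_0$, this bound tends to $e^{-C_1\theta_0}\le e^{-1/v}+w$. To conclude, note that $\X=\Z$ on $[0,1]$ with probability at least $1-w$, and that $O_1\le2\sup_{s\le1}\norm{\X_s}$.
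\end{proof}

\subsection{The lower bounds}
Let $\eps\in(0,1]$, to be chosen small, and let $\tau=\inf\{s\mid\norm{\Z_s}>\eps\}$. Then $\norm{\Z_{s\wedge\tau}}\le2$ for all $s$. On $\{\tau<1\}$ we have $O_1>\eps$, since either $\X=\Z$ on $[0,1]$ or $\X$ has a jump of norm greater than $1$ there.

Let $g_i(x)=x^i$. For $\sigma\in(0,1]$ define
\[
Q_i^\sigma(x)=\sum_{j,l}A^{j,l}u_jg_i(x)\,u_lg_i(x)+\int_{\norm y\le\sigma}(g_i(xy)-g_i(x))^2\,\Pi(dy).
\]
For $\norm x\le\eps$ and $\norm y\le1$,~\eqref{eq:CBH} gives $|g_i(xy)-g_i(x)-y^i|\le C\eps|y|$ and $|u_jg_i(x)-\ind{i=j}|\le C\eps$. Using~\eqref{eq:Taylor} and the inequality $(z+z')^2\ge z^2/2-z'^2$, we deduce that for $\norm x\le\eps$
\begin{equation}\label{eq:local}
|\LL g_i(x)-B^i(1)|\le C(\eps b+v),\qquad Q_i^\sigma(x)\ge\tfrac12U^i(\sigma)-C\eps^2v .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:osc}\ref{o2}]
Since $\LL g_j^2=2g_j\LL g_j+Q_j^1$, it follows from~\eqref{eq:local} that $\LL\sum_jg_j^2\ge v/2-C\eps(b+v)$ on $\{\norm x\le\eps\}$. Choose $i$ with $|B^i(1)|\ge b/m$, and let $f=\pm g_i+K\sum_jg_j^2$, the sign being that of $B^i(1)$. On the same set,
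\[
\LL f\ge b/m-C(\eps b+v)+Kv/2-CK\eps(b+v).
\]
Take $K=2C+2$ and then $\eps$ small, so that the right side is at least $(b+v)/(2m)$. Dynkin's formula gives $(b+v)\EE{\tau\wedge1}\le2m\sup_{\norm x\le2}|f(x)|$. Finally, $\PP{O_1\le\eps}\le\PP{\tau\ge1}\le\EE{\tau\wedge1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:osc}\ref{o3}]
We may assume $v>0$. Let $\theta=K/v$, where the constant $K\ge1$ will be chosen after $\eps$. Observe that
\[
v-\sum_iU^i(1/\theta)=\int_{1/\theta<\norm y\le1}|y|^2\,\Pi(dy)\le C\theta^{2q}w .
\]
If the left side is at least $v/2$, then $w\ge cK^{-2q}v^{2q+1}\ge c'K^{-2q}e^{-1/v}$, and the claim holds.

Otherwise $U^i(1/\theta)\ge v/(2m)$ for some $i$. If $\eps$ is small enough,~\eqref{eq:local} gives $Q_i^{1/\theta}\ge v/(8m)$ on $\{\norm x\le\eps\}$. For such $x$ and $\norm y\le1/\theta$, the number $z=\theta(g_i(xy)-g_i(x))$ is bounded by a constant independent of $K$, so $\mathcal E(z)\ge cz^2$. Discard the remaining $y$ in~\eqref{eq:exp} and use $|\LL g_i|\le C$. This yields, on $\{\norm x\le\eps\}$,
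\[
e^{-\theta g_i}\LL e^{\theta g_i}\ge-C\theta+c\theta^2\frac v{8m}=\theta\Big(\frac{cK}{8m}-C\Big).
\]
Let $H=\max_j\sup_{\norm x\le2}|x^j|$, and fix $K$ so that the right side is at least $(H+1)\theta$. Then $\exp\big(\theta g_i(\Z_{s\wedge\tau})-(H+1)\theta(s\wedge\tau)\big)$ is a bounded submartingale. Taking expectations at $s=1$,
\[
1\le e^{-\theta}+e^{H\theta}\PP{\tau<1}.
\]
As $\theta\ge1$, we conclude that $\PP{O_1>\eps}\ge(1-e^{-1})e^{-HK/v}$.
\end{proof}

\section{L\'evy processes in homogeneous groups}\label{sec:levy}

\subsection{Finite $\Phi$-variation}
For a sequence $z=(z_k)_{k\ge0}$ of non-negative numbers, let
\[
[z]=\inf\Big\{\lambda>0\ \Big|\ \sum_ke^{-\lambda/z_k}\le1/2\Big\}.
\]
By dominated convergence, $[z]<\infty$ if and only if the series converges for some $\lambda$. If $\lambda>[z]$ and $K\ge1$, then $\sum_ke^{-K\lambda/z_k}\le2^{-K}$. Given a gauge $\Phi$ and a L\'evy process $\X$ in $G$, define
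\begin{gather*}
b_k=2^{-k}b(r_k),\qquad v_k=2^{-k}v(r_k),\\
\NN_\Phi(\X)=\int_G1\wedge\Phi(\norm x)\,\Pi(dx)+\sup_{k\ge0}b_k+[(v_k)_{k\ge0}].
\end{gather*}
Speeding up time by a factor $a$ multiplies $\NN_\Phi(\X)$ by $a$.

\begin{theorem}\label{thm:gauge}
Let $\X$ be a L\'evy process in $G$ and $\Phi$ a gauge.
\begin{enumerate}[label=(\arabic*)]
\item\label{g1} $V_\Phi(\X)<\infty$ a.s.\ if $\NN_\Phi(\X)<\infty$, that is, if
\[
\int_G1\wedge\Phi(\norm x)\,\Pi(dx)<\infty,\quad\sup_kb_k<\infty,\quad\sum_ke^{-\lambda/v_k}<\infty\ \text{ for some }\lambda>0.
\]
Otherwise $V_\Phi(\X)=\infty$ a.s.
\item\label{g2} There is $C=C(G,q)$ such that $\EE{V_{\Phi\wedge1}(\X)}\le C(1+\NN_\Phi(\X))$, and such that $\PP{V_{\Phi\wedge1}(\X)\ge\lambda/C}\ge1/6$ whenever $C\le\lambda<\NN_\Phi(\X)$.
\item\label{g3} If $\NN_\Phi(\X)<\infty$, the constant in~\eqref{eq:formula} satisfies
\[
\Lambda\asymp\limsup_{k\to\infty}b_k+\inf\Big\{\lambda>0\ \Big|\ \sum_ke^{-\lambda/v_k}<\infty\Big\},
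\]
with implied constants depending only on $G$ and $q$.
\end{enumerate}
\end{theorem}

The theorem rests on the following comparison.

\begin{lemma}\label{lem:compare}
We have $\lambda^*\asymp\NN_\Phi(\X)$, with constants depending only on $G$ and $q$.
\end{lemma}

\begin{proof}
Put $P=\int1\wedge\Phi(\norm x)\Pi(dx)$. We first check that
\begin{equation}\label{eq:jumps}
P\le\sum_{k\ge0}2^{-k}\Pi(\norm x>r_k),\qquad\sum_{k\ge0}2^{-k}w(r_k)\le4P.
\end{equation}
Let $s=\Phi(\norm x)$. The sum of $2^{-k}$ over those $k\ge0$ with $2^{-k}<s$ lies between $1\wedge s$ and $2(1\wedge s)$. For the other $k$,~\eqref{eq:Psi} gives $2^{-k}(\norm x/r_k)^{2q}\le2^ks^2$, and these terms sum to at most $2(1\wedge s)$. Integrating in $x$ proves~\eqref{eq:jumps}.

Let $C_0,\eps$ be as in Proposition~\ref{prop:osc} and fix an integer $j$ with $2^{j/q}\ge C_0/\eps$. By~\eqref{eq:Psi}, $C_0r_{k+j}\le r_k$ and $r_{k+j}\le\eps r_k$ for all $k$.

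Suppose that $\NN_\Phi(\X)<\mu$, and let $t_k=2^{-k}/(K\mu)$ with $K\ge1$. Since $t_kb(r_k)\le1$, Proposition~\ref{prop:osc}\ref{o1} and~\eqref{eq:jumps} give
\[
S(2^jK\mu)=\sum_{k\ge0}\PP{O_{t_{k+j}}>r_k}\le\sum_{k\ge0}\PP{O_{t_k}>C_0r_k}\le C_0(4/K+2^{-K}).
\]
The right side is at most $1/2$ for a large constant $K$. Hence $\lambda^*\le2^jK\NN_\Phi(\X)$.

Conversely, suppose that $S(\lambda)\le1/2$, and let $\pi_k\le1/2$ be the $k$-th term of $S(\lambda)$. A jump of norm greater than $r_k$ is an oscillation of that size, so $2^{-k}\lambda^{-1}\Pi(\norm x>r_k)\le-\log(1-\pi_k)\le2\pi_k$. Thus $P\le\lambda$ by~\eqref{eq:jumps}. For every $\mu\ge2^j\lambda$ we have
\[
\sum_{k\ge0}\PP{O_{2^{-k}/\mu}>\eps r_k}\le\sum_{k\ge0}\pi_{k+j}\le1/2.
\]
Taking $\mu=2^j\lambda$, Proposition~\ref{prop:osc}\ref{o2} gives $b_k+v_k\le\mu_1:=2^{j+1}C_0\lambda$ for all $k$. Taking $\mu=\mu_1$, we may then apply Proposition~\ref{prop:osc}\ref{o3} to get
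\[
\sum_ke^{-C_0\mu_1/v_k}\le C_0(1/2+4P/\mu_1)\le5C_0.
\]
Each term on the left is at most $e^{-1}$. Therefore $\sum_ke^{-KC_0\mu_1/v_k}\le5C_0e^{1-K}\le1/2$ for a large constant $K$. It follows that $\NN_\Phi(\X)\le C\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Part~\ref{g2} follows from Lemma~\ref{lem:compare} and Proposition~\ref{prop:uniform}. For~\ref{g1}, note that
\begin{equation}\label{eq:trunc}
V_{\Phi\wedge1}(\X)\le V_\Phi(\X)\le(1\vee\Phi(O_1))V_{\Phi\wedge1}(\X).
\end{equation}
Hence $V_\Phi(\X)<\infty$ a.s.\ if $\NN_\Phi(\X)<\infty$. If $\NN_\Phi(\X)=\infty$, then $V_\Phi(\X)=\infty$ with probability at least $1/6$, and so a.s.\ by Theorem~\ref{thm:formula}.

For~\ref{g3}, let $\lambda_\infty=\inf\{\lambda\mid S(\lambda)<\infty\}$. Lemma~\ref{lem:BC} gives $\lambda_\infty\le\Lambda$, and the first Borel--Cantelli lemma gives $\Lambda\le2\lambda_\infty$. Lemma~\ref{lem:compare} for the gauge $2^l\Phi$, divided by $2^l$, reads
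\[
\inf\Big\{\lambda\ \Big|\ \sum_{k\ge l}\PP{O_{2^{-k}/\lambda}>r_k}\le\tfrac12\Big\}\asymp\int_G2^{-l}\wedge\Phi(\norm x)\,\Pi(dx)+\sup_{k\ge l}b_k+[(v_k)_{k\ge l}].
\]
As $l\to\infty$, the left side tends to $\lambda_\infty$ and the right side to the expression in~\ref{g3}.
\end{proof}

\subsection{Finite $p$-variation}
We now specialise to $\Phi(r)=r^p$.

\begin{theorem}\label{thm:pvar}
Let $p>0$ and let $\X$ be a L\'evy process in $G$ with triplet $(A,B,\Pi)$. Then $\norm\X_{\pvar}<\infty$ a.s.\ if the following four conditions hold:
\begin{enumerate}[label=(\roman*)]
\item\label{p1} $\int_G1\wedge\norm x^p\,\Pi(dx)<\infty$;
\item\label{p2} $A^{i,i}=0$ for all $i$ with $2d_i\ge p$;
\item\label{p3} $\widetilde B^i=0$ for all $i$ with $d_i>p$ (these numbers are defined under~\ref{p1});
\item\label{p4} for all $i$ with $2d_i=p$,
\[
\limsup_{\delta\to0}\ \log\log(1/\delta)\int_{|x^i|\le\delta}|x^i|^2\,\Pi(dx)<\infty.
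\]
\end{enumerate}
If any of them fails, then $\norm\X_{\pvar}=\infty$ a.s.
\end{theorem}

\begin{remark}
In the notation of~\cite{Chevyrev}, conditions~\ref{p1}, \ref{p2} and~\ref{p3} say that $p/d_i\notin\Gamma_i$ for all $i$, that $p>2d_j$ for all $j\in J$, and that $p\ge d_k$ for all $k\in K$. Together they form the criterion conjectured in~\cite[Remark~5.2]{Chevyrev}. The conjecture therefore holds for $p\notin\{2d_1,\ldots,2d_m\}$. The next example shows that it fails, in every homogeneous group, at each of the remaining exponents.
\end{remark}

\begin{example}
Let $\alpha>0$ and let $Y$ be the symmetric real L\'evy process with no Gaussian part and with L\'evy measure
\[
\frac{\ind{|y|<e^{-e}}\,dy}{|y|^3\,\log(1/|y|)\,(\log\log(1/|y|))^{1+\alpha}}.
\]
Take $\X_t=\exp(Y_tu_i)$ and $p=2d_i$. Conditions~\ref{p1}--\ref{p3} hold, and for small $\delta$ the integral in~\ref{p4} equals $2\alpha^{-1}(\log\log(1/\delta))^{-\alpha}$. So $\X$ has finite $p$-variation if and only if $\alpha\ge1$.
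\end{example}

\begin{remark}
Conditions~\ref{p1}--\ref{p4} can be checked one coordinate at a time and do not involve the Lie bracket. For instance, if a L\'evy process in $\R^d$ has finite $2$-variation, then so does its canonical lift to the step-$2$ free nilpotent group, whose L\'evy measure is carried by $\exp(\R^d)$. Young's estimate for the area is not available at this exponent.
\end{remark}

\begin{remark}
Let $G=\R$ and $A=0$, and write $U=U^1$. Bertoin, Doney and Maller~\cite{BDM} proved that $\limsup_{t\to0}|\X_t|/\sqrt t$ is a.s.\ the infimum of those $a>0$ for which $\int_0^1r^{-1}e^{-a^2/(2U(r))}dr<\infty$. As $U$ is monotone, the square of this infimum is $2\limsup_{r\to0}U(r)\log\log(1/r)$. Theorem~\ref{thm:formula} thus gives, for $\Phi(r)=r^2$,
\[
V_\Phi^*(\X;[0,T])=\sum_{t\le T}|\Delta\X_t|^2+2T\limsup_{r\to0}U(r)\log\log(1/r)\quad\text{a.s.}
\]
For general $G$ and $\Phi$ we determine $\Lambda$ from the triplet only up to the constants in Theorem~\ref{thm:gauge}\ref{g3}.
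\end{remark}

For the proof, write $\NN_p=\NN_\Phi$ when $\Phi(r)=r^p$, and set
\[
P=\int_G1\wedge\norm x^p\,\Pi(dx),\qquad\ell(r)=\log(e+\log(1/r))\quad\text{for }0<r\le1.
\]

\begin{lemma}\label{lem:power}
Suppose $P<\infty$. If $A^{i,i}\ne0$ for some $i$ with $2d_i>p$, or $\widetilde B^i\ne0$ for some $i$ with $d_i>p$, then $\NN_p(\X)=\infty$. Otherwise, with constants depending only on $G$ and $p$,
\begin{equation}\label{eq:Np}
\NN_p(\X)\asymp P+\sum_{d_i\le p}|B^i(1)|+\sum_{2d_i<p}U^i(1)+\sum_{2d_i=p}\ \sup_{0<r\le1}\ell(r)U^i(r).
\end{equation}
\end{lemma}

\begin{proof}
Here $r_k=2^{-k/p}$, $b_k=\sum_ir_k^{p-d_i}|B^i(r_k)|$, and $v_k=\sum_iv_k^i$ with $v_k^i=r_k^{p-2d_i}U^i(r_k)$. Recall that $|x^i|\le C\norm x^{d_i}$.

Consider first the drift, and let $r\le1$. If $d_i\le p$, then
\[
r^{p-d_i}|B^i(r)-B^i(1)|\le Cr^{p-d_i}\int_{r<\norm x\le1}\norm x^{d_i}\Pi(dx)\le CP,
\]
so $\sup_kr_k^{p-d_i}|B^i(r_k)|$ lies between $|B^i(1)|$ and $|B^i(1)|+CP$. If $d_i>p$, then
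\[
r^{p-d_i}|B^i(r)-\widetilde B^i|\le Cr^{p-d_i}\int_{\norm x\le r}\norm x^{d_i}\Pi(dx)\le CP,
\]
so the supremum is at most $CP$ if $\widetilde B^i=0$, and is infinite otherwise.

Turning to the variances, note that $[\,\cdot\,]$ is monotone. The inequalities $e^{-\lambda/(s+s')}\le e^{-\lambda/(2s)}+e^{-\lambda/(2s')}$ and $e^{-1/s}\le s$ show that
\[
[z+z']\le4([z]\vee[z']),\qquad(\log2)\sup_kz_k\le[z]\le2\sum_kz_k .
\]
In particular $[(v_k)]\asymp\sum_i[v^i]$, and we treat each $i$ separately.

If $2d_i<p$, then $v_0^i=U^i(1)$ and $\sum_kv_k^i\le CU^i(1)$, so $[v^i]\asymp U^i(1)$.

If $2d_i>p$ and $A^{i,i}\ne0$, then $v_k^i\to\infty$ and $[v^i]=\infty$. If $2d_i>p$ and $A^{i,i}=0$, then
\[
[v^i]\le2\sum_kv_k^i\le C\int_{\norm x\le1}\norm x^{2d_i}\sum_{k:\,r_k\ge\norm x}r_k^{p-2d_i}\,\Pi(dx)\le CP.
\]

If $2d_i=p$, then $v_k^i=U^i(r_k)$ is non-increasing in $k$. Let $L=\sup_kv_k^i\log(k+2)$. For $\lambda>[v^i]$ we have $(k+1)e^{-\lambda/v_k^i}\le1/2$ for every $k$, so $L\le[v^i]$. Since $\sum_k(k+2)^{-3}\le1/2$, also $[v^i]\le3L$. Finally, $\ell(r)\asymp\log(k+2)$ for $r\in[r_{k+1},r_k]$, so $L\asymp\sup_{r\le1}\ell(r)U^i(r)$.
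\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pvar}]
By Theorem~\ref{thm:gauge}, we must show that $\NN_p(\X)<\infty$ is equivalent to~\ref{p1}--\ref{p4}. Both require $P<\infty$, which we assume. By Lemma~\ref{lem:power}, it remains to check, for $2d_i=p$, that $\sup_{r\le1}\ell(r)U^i(r)<\infty$ if and only if $A^{i,i}=0$ and~\eqref{eq:loglog} holds. The supremum is infinite if $A^{i,i}\ne0$. If $A^{i,i}=0$, the equivalence follows from the bounds
\[
U^i(r)\le\int_{|x^i|\le Cr^{d_i}}|x^i|^2\,\Pi(dx),\qquad\int_{|x^i|\le r^p}|x^i|^2\,\Pi(dx)\le U^i(r)+Pr^p,
\]
valid for $r\le1$, the second because $\Pi(\norm x>r)\le Pr^{-p}$.
\end{proof}

\section{Random walks}\label{sec:walks}

For each $n\ge1$, let $X_{n1},X_{n2},\ldots$ be iid in $G$, and let $\X^n_t=X_{n1}\cdots X_{n\lfloor nt\rfloor}$, $t\in[0,1]$. Let $\widetilde\X^n$ be the compound Poisson process which takes the same steps at the jump times of an independent Poisson process of rate $n$. It has $A=0$ and $\widetilde B=0$, its L\'evy measure is $n$ times the law of $X_{n1}$ away from $1_G$, and its truncated drifts and variances are
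\[
B_n^i(r)=n\EE{X_{n1}^i;\norm{X_{n1}}\le r},\qquad U_n^i(r)=n\EE{|X_{n1}^i|^2;\norm{X_{n1}}\le r}.
\]

\subsection{Tightness of $p$-variation}

\begin{theorem}\label{thm:tight}
Let $\Phi$ be a gauge. The sequence $(V_\Phi(\X^n))_{n\ge1}$ is tight if and only if $\sup_n\NN_\Phi(\widetilde\X^n)<\infty$ and
\begin{equation}\label{eq:bigsteps}
\lim_{R\to\infty}\sup_nn\PP{\norm{X_{n1}}>R}=0.
\end{equation}
In particular, for $p>0$, $(\norm{\X^n}_{\pvar})_{n\ge1}$ is tight if and only if~\eqref{eq:bigsteps} holds and
\[
n\EE{1\wedge\norm{X_{n1}}^p}+\sum_{d_i\le p}|B_n^i(1)|+\sum_{2d_i<p}U_n^i(1)+\sum_{2d_i=p}\ \sup_{0<r\le1}\ell(r)U_n^i(r)
\]
is bounded in $n$.
\end{theorem}

\begin{lemma}\label{lem:poisson}
There is $C=C(G,q)$ such that $\EE{V_{\Phi\wedge1}(\X^n)}\le C(1+\NN_\Phi(\widetilde\X^n))$, and $\PP{V_{\Phi\wedge1}(\X^n)\ge\lambda/C}\ge1/12$ whenever $C\le\lambda<\NN_\Phi(\widetilde\X^n)$.
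\end{lemma}

\begin{proof}
The variation of a walk depends only on its sequence of steps, and does not decrease when steps are appended. A Poisson variable with mean $n$ has median $n$, so $\EE{V_{\Phi\wedge1}(\X^n)}\le2\,\mathbb E[V_{\Phi\wedge1}(\widetilde\X^n)]$. By Markov's inequality, a Poisson variable with mean $n/12$ exceeds $n$ with probability at most $1/12$. Hence $V_{\Phi\wedge1}(\X^n)\ge V_{\Phi\wedge1}(\widetilde\X^n;[0,1/12])$ outside an event of that probability. Now apply Theorem~\ref{thm:gauge}\ref{g2} to $\widetilde\X^n$ and to $(\widetilde\X^n_{t/12})_{t\ge0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $W_n=V_{\Phi\wedge1}(\X^n)$ and $J_n=\max_{j\le n}\norm{X_{nj}}$. By Lemma~\ref{lem:poisson}, $(W_n)$ is tight if and only if $\sup_n\NN_\Phi(\widetilde\X^n)<\infty$. By independence, $(J_n)$ is tight if and only if~\eqref{eq:bigsteps} holds. Both sequences are tight when $(V_\Phi(\X^n))$ is.

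For the converse, cut the walk each time it reaches distance at least $r_0=\Psi(1)$ from its position at the previous cut. There are at most $W_n$ cuts, so $\sup_t\norm{\X_t^n}\le(W_n+1)(r_0+J_n)$. Tightness of $(V_\Phi(\X^n))$ now follows from the pathwise bound~\eqref{eq:trunc}. The last assertion is Lemma~\ref{lem:power}.
\end{proof}

\subsection{Convergence in $p$-variation}
Fix $1\le p_0<p$. Let $\phi$ be a measurable map which assigns to each $x$, in a set carrying all the $X_{nj}$, a continuous path $\phi(x)$ from $1_G$ to $x$. We assume that $\phi$ is \emph{$p_0$-approximating} in the sense of~\cite{Chevyrev}: for every $R$ there is $C_R$ such that $\norm{\phi(x)}_{p_0\textnormal{-var}}\le C_R\norm x$ whenever $\norm x\le R$. Let $\Y^n$ be the concatenation of $\phi(X_{n1}),\ldots,\phi(X_{nn})$, with any continuous non-decreasing (possibly random) parametrisation by $[0,1]$.

For paths started at $1_G$, let $d_{\pvar}(\y,\z)^p=\sup_\DD\sum_{I\in\DD}d(\y_I,\z_I)^p$. We say that $\Y^n\to\Y$ \emph{in law in $p$-variation} if the processes can be coupled so that $d_{\pvar}(\Y^n,\Y)\to0$ in probability. On any separable space of paths with this metric, this is weak convergence, by Skorokhod's representation theorem.

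\begin{theorem}\label{thm:conv}
Suppose that $X_{n1}\to1_G$ in probability, that $\X^n$ converges in law to a L\'evy process in the Skorokhod topology, and that $\Y^n\to\Y$ in law in the uniform topology. Then $\Y^n\to\Y$ in law in $p$-variation if and only if the following hold as $r\to0$, uniformly in $n$:
\begin{enumerate}[label=(\alph*)]
\item\label{c1} $n\EE{\norm{X_{n1}}^p;\norm{X_{n1}}\le r}\to0$;
\item\label{c2} $B_n^i(r)\to0$ for all $i$ with $d_i=p$;
\item\label{c3} $\ell(r)U_n^i(r)\to0$ for all $i$ with $2d_i=p$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the setting of~\cite[Theorem~5.5]{Chevyrev}, uniform convergence of $\Y^n$ is supplied by~\cite[Proposition~A.4]{Chevyrev}. It is assumed there that $n\EE{1\wedge|X_{n1}^i|^{q_i}}$ is bounded for some $q_i\le2$, and convergence is obtained for exponents $p>\max_iq_id_i$. For such $p$, conditions~\ref{c1}--\ref{c3} hold with a power of $r$ to spare.
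\end{remark}

\begin{proof}
For $\eta\in(0,1]$, let $\Omega_\eta(\y)=\sup_\DD\sum_{I\in\DD}(\eta\wedge\norm{\y_I})^p$. Call a sequence of random paths $(\Z^n)$ \emph{uniformly small} if $\lim_{\eta\to0}\sup_n\PP{\Omega_\eta(\Z^n)>\kappa}=0$ for all $\kappa>0$.

\emph{Step 1: $\Y^n\to\Y$ in law in $p$-variation if and only if $(\Y^n)$ is uniformly small.} By Minkowski's inequality,
\begin{align}
\Omega_\eta(\y)^{1/p}&\le\Omega_\eta(\z)^{1/p}+d_{\pvar}(\y,\z),\label{eq:O1}\\
d_{\pvar}(\y,\z)&\le\Omega_\eta(\y)^{1/p}+\Omega_\eta(\z)^{1/p}\quad\text{if }\sup_Id(\y_I,\z_I)\le\eta.\label{eq:O2}
\end{align}
Moreover, $\Omega_\eta(\y)\le\eta^{p-p_0}\norm\y_{p_0\textnormal{-var}}^{p_0}$, so $\Omega_\eta(\Y^n)\to0$ a.s.\ for each fixed $n$. If $d_{\pvar}(\Y^n,\Y)\to0$ in probability, then $(\Y^n)$ is Cauchy in probability, and~\eqref{eq:O1} with $\z=\Y^{n_0}$ for a large $n_0$ shows that it is uniformly small.

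Conversely, suppose $(\Y^n)$ is uniformly small, and couple the processes so that $\Y^n\to\Y$ uniformly a.s. Then $\sup_Id(\Y^n_I,\Y_I)\to0$, because $(x,x')\mapsto x^{-1}x'$ is uniformly continuous on compact sets. Since $\Omega_\eta$ is lower semi-continuous, Fatou's lemma gives $\PP{\Omega_\eta(\Y)>\kappa}\le\sup_n\PP{\Omega_\eta(\Y^n)>\kappa}$. Hence $d_{\pvar}(\Y^n,\Y)\to0$ in probability by~\eqref{eq:O2}.

\emph{Step 2: $(\Y^n)$ is uniformly small if and only if $(\X^n)$ is.} One direction follows from $\Omega_\eta(\X^n)\le\Omega_\eta(\Y^n)$. For the other, cut each interval of a partition at the first and last junctions of the concatenation which it contains. This produces at most three pieces, each of which either joins two junctions or lies within a single $\phi(X_{nj})$. Therefore
\[
\Omega_\eta(\Y^n)\le3^{p-1}\Big(\Omega_\eta(\X^n)+\sum_{j=1}^n\Omega_\eta(\phi(X_{nj}))\Big).
\]
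Let $\eta'=\eta^{1-p_0/p}\ge\eta$. For $\norm x\le R$,
\[
\Omega_\eta(\phi(x))\le\min\{C_R^p\norm x^p,\ \eta^{p-p_0}(C_RR)^{p_0}\}\le C_R'(\eta'\wedge\norm x)^p.
\]
So $\Omega_\eta(\Y^n)\le3^{p-1}(1+C_R')\Omega_{\eta'}(\X^n)$ on the event $\{\max_{j\le n}\norm{X_{nj}}\le R\}$. The largest step is tight because $\X^n$ converges in law, and the claim follows.

\emph{Step 3: $(\X^n)$ is uniformly small if and only if~\ref{c1}--\ref{c3} hold.} For $\Phi(r)=r^p$ we have $\Omega_\eta(\X^n)=\eta^pV_{\Phi\wedge1}(\delta_{1/\eta}\X^n)$. By Lemma~\ref{lem:poisson}, $(\X^n)$ is uniformly small if and only if $\sup_n\eta^p\NN_p(\delta_{1/\eta}\widetilde\X^n)\to0$ as $\eta\to0$. By Lemma~\ref{lem:power}, $\eta^p\NN_p(\delta_{1/\eta}\widetilde\X^n)$ is comparable to
\begin{multline}\label{eq:four}
n\EE{(\eta\wedge\norm{X_{n1}})^p}+\sum_{d_i\le p}\eta^{p-d_i}|B_n^i(\eta)|\\
+\sum_{2d_i<p}\eta^{p-2d_i}U_n^i(\eta)+\sum_{2d_i=p}\ \sup_{0<r\le\eta}\ell(r/\eta)U_n^i(r).
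\end{multline}
By Feinsilver's theorem~\cite{Feinsilver} (see~\cite[Theorem~2.1]{Chevyrev}), convergence of $\X^n$ implies that $n\EE{f(X_{n1})}$ converges for $f=\xi_i$, for $f=\xi_i^2$, and for every bounded continuous $f$ vanishing near $1_G$. Consequently $n\PP{\norm{X_{n1}}>r}$, $B_n^i(r)$ and $U_n^i(r)$ are bounded in $n$ for each fixed $r>0$.

Let $m_n(r)$ denote the quantity in~\ref{c1}, and let $\eta\le r\le1$. The first term of~\eqref{eq:four} lies between $m_n(\eta)$ and $m_n(r)+\eta^pn\PP{\norm{X_{n1}}>r}$, so it tends to zero uniformly if and only if~\ref{c1} holds. For $d_i<p$,
\[
\eta^{p-d_i}|B_n^i(\eta)|\le\eta^{p-d_i}|B_n^i(r)|+Cm_n(r),
\]
so these terms tend to zero uniformly under~\ref{c1}. The terms with $d_i=p$ do so if and only if~\ref{c2} holds, and the terms with $2d_i<p$ always do. Finally, $\ell(r/\eta)\le\ell(r)$ for $r\le\eta$, and $\ell(r/\eta)\ge\ell(r)/2$ for $r\le\eta^2$. Hence the last sum in~\eqref{eq:four} tends to zero uniformly if and only if~\ref{c3} holds.
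\end{proof}

\end{document}
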